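\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sF}{\mathcal F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fW}{\mathfrak W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\coker}{coker}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
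\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}
\numberwithin{table}{section}

\begin{document}

\title{Spaces of matrix factorizations on cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^4$ be a smooth cubic threefold. For any two graded free modules we determine all irreducible components of the scheme of matrix factorizations on $X$ between them. Each component is generically smooth, and we give its number of moduli, the indecomposable summands of its general member and their Betti numbers. This classifies the general arithmetically Cohen--Macaulay bundles of every rank on $X$. We also prove that the minimal matrix factorizations of shape $\left(\begin{smallmatrix}3r&k\\k&3r\end{smallmatrix}\right)$ form an irreducible family when $r$ is large compared with $k$.
\end{abstract}

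\maketitle

\section*{Introduction}

Matrix factorizations of the equation of a smooth hypersurface correspond to its arithmetically Cohen--Macaulay (ACM) bundles \cite{Eis}. For a plane cubic their Betti tables were computed by Pavlov \cite{Pav}. On a cubic threefold $X$, the ACM bundles of rank two are classified \cite{AC}, and the Ulrich bundles of any rank $r\ge2$ form an irreducible family with $r^2+1$ moduli \cite{CH,LMS,FP}. As these dimensions grow without bound, one cannot expect a list of all matrix factorizations on $X$. One can still ask for a list of their maximal families.

Such families matter for the construction of curves. Schreyer \cite{Sch} and Schreyer--Tanturri \cite{ST} obtain curves in $\PP^4$ from general matrix factorizations of suitable shapes on $X$, and in this way the Hurwitz space $\mathcal H_{12,8}$ was shown to be unirational. They point out that the space of matrix factorizations of a given shape could have many components, and they ask about its irreducibility, for their own shape and for others \cite[Question 5]{ST}.

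In this paper we find the components for all choices of the two free modules at once. The free modules are recorded by a Laurent polynomial $P\in\NN[t^{\pm1}]$, see the Notation below, and $\MF_P$ denotes the affine scheme of all matrix factorizations on $X$ between them. A \emph{block} is a triple of integers $v=(j;a,b)$ with $a\ge1$ and $b\ge0$. We set
\[
\mu(v)=j+\frac b{a+b},\qquad
P_v=\begin{cases}3t^j(1+t)(a+bt)&\text{if }(a,b)\ne(1,0),\\ t^{j-1}(1+t)^3&\text{if }(a,b)=(1,0).\end{cases}
\]
A \emph{type} is a possibly empty sequence of blocks $\tau=(v_1,\dots,v_m)$ with $\mu(v_i)-\mu(v_{i+1})\ge2$ for all $i$. We put $P_\tau=\sum P_{v_i}$. The main result is the following

\begin{theorem*}[Theorem \ref{main}]
For every smooth cubic threefold and every $P$, the irreducible components of $\MF_P$ correspond bijectively to the types $\tau$ such that
\[
P-P_\tau\in(1+t^3)\,\NN[t^{\pm1}].
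\]
The component of $\tau$ is generically smooth and has $\sum(a_i^2+a_ib_i+b_i^2+1)$ moduli. Up to trivial summands, its general member is a direct sum of $m$ indecomposable minimal matrix factorizations with polynomials $P_{v_1},\dots,P_{v_m}$.
\end{theorem*}

Thus the emptiness and the irreducibility of $\MF_P$ become combinatorial questions, with answers independent of $X$. The statement has the same form as Kac's canonical decomposition of quiver representations \cite{Kac}, see also \cite{CBS}. It also gives a complete invariant for the components of the Hilbert scheme of ACM curves on $X$ (Corollary \ref{curves}).

The proof takes place in the Kuznetsov component of $X$. We rely on the stability condition of \cite{BLMS,PY} and on the irreducibility of its moduli spaces, proved by Li, Lin, Pertusi and Zhao \cite{LLPZ}. Those results concern semistable objects. To pass to arbitrary matrix factorizations we need two more things: a way to compare phases with Betti numbers, and the following

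\begin{theorem*}[Theorem \ref{pairs}]
If $(A,B)$ is a general pair of stable objects of any two given classes and phases, then at most one of the groups $\Ext^i(A,B)$ is nonzero.
\end{theorem*}

The scheme $\MF_P$ contains non-minimal matrix factorizations whenever the degrees allow constant entries. The minimal ones then form a closed subset of Brill--Noether type. The shapes used in \cite{ST} for curves of genus $12$ and $13$ are of this kind. They are the cases $(r,k)=(5,2)$ and $(6,3)$ of a series for which we prove the following

\begin{theorem*}[Theorem \ref{minimal}]
If $k\ge1$ and $r>10k^2+3k+3$, the minimal matrix factorizations of shape $\left(\begin{smallmatrix}3r&k\\k&3r\end{smallmatrix}\right)$ on $X$ form an irreducible family with $r^2-k^2+1$ moduli.
\end{theorem*}

This bound does not reach $(r,k)=(5,2)$. For that shape we show that $\MF_P$ is irreducible, but the irreducibility of its minimal locus, which is what \cite[Question 5]{ST} asks, is not decided here.

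Section \ref{known} collects the results on stability that we use. In Section \ref{betti} we relate phases to Betti numbers and find the Betti numbers of a general stable object. Section \ref{general} treats maps between general objects. The main theorem is proved in Section \ref{components}, and Section \ref{minimalSection} is devoted to minimal matrix factorizations.

\begin{notation*}
We fix a smooth cubic $X=V(f)\subset\PP^4$ over $\CC$ and write $S=\CC[x_0,\dots,x_4]$, $R=S/f$. A matrix factorization consists of homogeneous maps $\varphi\colon G\to F$ and $\psi\colon F\to G(3)$ of graded free $S$-modules, both of whose composites equal $f$. For $F=\bigoplus S(-a)^{m_a}$ and $G=\bigoplus S(-a)^{n_a}$ its \emph{polynomial} is
\[
P=\sum_a m_at^{-2a}+\sum_a n_at^{3-2a}.
\]
The even part of $P$ determines $F$ and the odd part determines $G$. The connected group $\Gamma=\Aut F\times\Aut G$ acts on $\MF_P$. The \emph{number of moduli} of an irreducible invariant subvariety is the codimension in it of a general orbit. Up to twist, the shape $\left(\begin{smallmatrix}3r&k\\k&3r\end{smallmatrix}\right)$ means $F=S^{3r}\oplus S(-1)^k$ and $G=S(-1)^k\oplus S(-2)^{3r}$. After multiplication by $t$, which only interchanges the two matrices and twists them, its polynomial is
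\[
P_{r,k}=kt^{-1}+3r+3rt+kt^2.
\]
\end{notation*}

\section{Stable objects on cubic threefolds}\label{known}

Let $\sT$ be the homotopy category of graded matrix factorizations of $f$. Taking $\coker\varphi$ identifies it with the quotient of the bounded derived category of graded $R$-modules by the perfect complexes \cite{Orl}. Hence every finitely generated graded $R$-module defines an object of $\sT$. By Orlov's theorem \cite{Orl}, the functor $\sF\mapsto\bigoplus_{n\ge0}\mathrm R\Gamma(\sF(n+1))$ is an equivalence from
\[
\Ku(X)=\{\sF\in D^b(X)\mid \mathrm H^*(\sF)=\mathrm H^*(\sF(-1))=0\}
\]
to $\sT$. The equivalence and its inverse are given by kernels \cite{BFK}, so families of objects on the two sides correspond, locally on the base.

We have $[2]=(3)$ in $\sT$, and the Serre functor is $(-2)[3]$. The autoequivalence $\rho=(-1)[1]$ therefore satisfies $\rho^2=(1)$, $\rho^3=[1]$ and
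\begin{equation}\label{serre}
\Ext^i(A,B)=\Hom(A,\rho^{3i}B)=\Hom(B,\rho^{5-3i}A)^*.
\end{equation}
We multiply all phases by $3$, so that the shift $[1]$ raises them by $3$. Let $\zeta=e^{\pi i/3}$.

\begin{theorem}\label{input}
The numerical Grothendieck group of $\sT$ can be identified with $\ZZ[\zeta]$ so that $\rho$ acts as $\zeta$. This identification is the central charge of a Bridgeland stability condition with the following properties.
\begin{enumerate}
\item \cite{BLMS,PY} The functor $\rho$ preserves stability and raises phases by $1$. The semistable objects of class $1$ and phase $0$ are the modules $I_\ell(1)$, where $I_\ell\subset R$ is the ideal of a line.
\item \cite{LMS,FP} For every $r\ge2$ there are Ulrich modules of rank $r$, that is, $R$-modules with an $S$-resolution $0\to S(-1)^{3r}\to S^{3r}$. They are semistable of class $r$ and phase $0$.
\item \cite{LLPZ} For every nonzero class and every compatible phase, the moduli space of semistable objects is non-empty and irreducible.
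\end{enumerate}
\end{theorem}

Here the Serre invariant stability condition of \cite{PY} has been normalized so that $\rho$ acts by a rotation. It is then of Gepner type in the sense of \cite{Tod}; such stability conditions are now known for all smooth hypersurfaces \cite{ALT}.

A nonzero class together with a compatible phase is the same as a block. To $v=(j;a,b)$ we attach the class $\zeta^j(a+b\zeta)$, again denoted by $v$, and the phase $\theta(v)\in[j,j+1)$. The phase is an increasing function of $\mu$ which commutes with adding integers. Thus $\mu(v)-\mu(w)\ge2$ if and only if $\theta(v)-\theta(w)\ge2$.

The Euler form is determined by $\chi(I_\ell,I_\ell)=-1$ and \eqref{serre}:
\begin{equation}\label{euler}
\begin{gathered}
\chi(a+b\zeta,c+d\zeta)=-ac-bc-bd,\\
\chi(v,w)=\tfrac2{\sqrt3}\,|v||w|\sin\tfrac{\pi}{3}\bigl(\theta(w)-\theta(v)-1\bigr).
\end{gathered}
\end{equation}
In particular $\chi(v,v)=-|v|^2$, and $\chi(v,w)<0$ if $0\le\theta(v)-\theta(w)<2$.

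The \emph{phases} of an object $E$ are those of its Harder--Narasimhan (HN) factors. The largest and the smallest are $\theta^+(E)$ and $\theta^-(E)$. We have $\Hom(A,B)=0$ if $\theta^-(A)>\theta^+(B)$. We say that a group vanishes \emph{by phases} if its vanishing follows from this and \eqref{serre}. For instance,
\begin{equation}\label{ext2}
\Ext^i(B,A)=0\quad\text{for } i\ge2,\text{ whenever }\theta^-(A)\ge\theta^+(B).
\end{equation}

The objects without negative self-extensions form an algebraic stack, locally of finite type \cite{Lie}, and having all phases in a given interval is an open condition \cite{BLMNPS}. By \eqref{ext2} and Theorem \ref{input}, the stack $\fM(v)$ of semistable objects of a block $v$ is smooth and irreducible of dimension $|v|^2$.

Two questions separate these results from a description of $\MF_P$.

\begin{question}
What are the Betti numbers of a general object of $\fM(v)$?
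\end{question}

\begin{question}
Which HN filtrations survive under a general deformation?
\end{question}

They are answered by Theorems \ref{genericBetti} and \ref{main}.

\section{Betti numbers and phases}\label{betti}

\subsection{Betti polynomials}

Every matrix factorization is the direct sum of a minimal one, which depends only on the corresponding object of $\sT$, and of twists of the trivial ones $(1,f)$ and $(f,1)$ \cite{Eis}. The trivial ones have the polynomials $t^j(1+t^3)$, $j\in\ZZ$. We write
\[
P_E=\sum_j b_j(E)t^j
\]
for the polynomial of the minimal representative of $E\in\sT$. Then $E$ is represented in $\MF_P$ if and only if $P-P_E\in(1+t^3)\NN[t^{\pm1}]$, and in that case its representatives form one $\Gamma$-orbit. We have $P_{\rho E}=tP_E$, and transposition replaces $P_E(t)$ by $t^3P_E(t^{-1})$.

Let $K\in\sT$ be the residue field of $R$, and put $K_j=\rho^jK$. Since $K(-a)[i]=K_{3i-2a}$, the minimal periodic resolution gives, as in \cite{Pav},
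\begin{equation}\label{bettiHom}
b_j(E)=\hom(E,K_j)=\hom(K_{j-5},E).
\end{equation}
In particular the $b_j$ are upper semicontinuous.

\begin{example}\label{basic}
Suppose that an $R$-module $N$ has a linear $S$-resolution with terms $S(-i)^{\beta_i}$. All homotopies in the Shamash construction \cite{Sha} then have entries of positive degree, so the resulting matrix factorization is minimal and $P_N=\sum\beta_it^i$. We need the following cases.
\begin{enumerate}
\item An Ulrich module of rank $r\ge2$ has polynomial $3r(1+t)$.
\item For a line, $R/I_\ell$ has polynomial $(1+t)^3$. Hence $I_\ell(1)=\rho^{-1}(R/I_\ell)$ has polynomial $t^{-1}(1+t)^3$.
\item A smooth hyperplane section of $X$ is the determinant of a linear $3\times3$ matrix. Its cokernel has a linear $S$-resolution with ranks $3,6,3$, and polynomial $3(1+t)^2$.
\item The cubic $X$ contains a rational normal quartic $C$ \cite{HRS}. Its ideal in $S$ has a linear resolution with ranks $6,8,3$, and $f$ adds one linear relation. Thus $(I_C/f)(2)$ has polynomial $3(1+t)(2+t)$. Transposing and applying $\rho^{-1}$ gives $3(1+t)(1+2t)$.
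\end{enumerate}
\end{example}

\subsection{Families}

\begin{lemma}\label{families}
Let $(Z,0)$ be a pointed variety. The following hold after replacing $Z$ by a neighborhood of $0$.
\begin{enumerate}
\item If $(E_z)$ is a family of objects and $x\in\MF_P$ represents $E_0$, then there is a morphism $(Z,0)\to(\MF_P,x)$ whose value at each $z$ represents $E_z$.
\item Suppose that $E$ has a filtration with successive factors $Y_1,\dots,Y_n$, where $Y_1$ is the subobject and $\theta^-(Y_i)\ge\theta^+(Y_{i+1})$. Then any deformations of the $Y_i$ over $Z$ are the factors of a deformation of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent the family by a matrix factorization over $S\otimes\sO_{Z,0}$. An entry which is a unit splits off a trivial summand, so we may assume that the fiber at $0$ is minimal. Now add the trivial summands of $x$ and translate by an element of $\Gamma$.

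(2) By induction we may take $n=2$. We have $\Ext^2(Y_2,Y_1)=0$ by \eqref{ext2}. By cohomology and base change, the class of $E$ in $\Ext^1(Y_2,Y_1)$ extends to the family.
\end{proof}

By (1), the classifying map to the stack of objects, which is defined on an open subset of $\MF_P$, is open. Its fibers are $\Gamma$-orbits, hence irreducible. So the preimage of an irreducible locally closed substack is irreducible or empty.

Consider objects with a filtration whose factors are semistable with blocks $v_1,\dots,v_m$, where the phases are non-increasing and differ by at most $2$. For $i<j$ the only Ext groups from the $j$-th factor to the $i$-th are $\Hom$ and $\Ext^1$. The stack of such filtrations thus has dimension $\sum|v_i|^2-\sum_{i<j}\chi(v_j,v_i)$. Forgetting the filtration is a representable morphism. With $v=\sum v_i$, the objects in question therefore form a locus of dimension at most
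\begin{equation}\label{strata}
|v|^2+\sum_{i<j}\chi(v_i,v_j).
\end{equation}

\begin{proposition}\label{narrow}
Let $v$ be a block and $J\ni\theta(v)$ an interval of length less than $2$. The stack $\fM_J(v)$ of objects of class $v$ with phases in $J$ is irreducible of dimension $|v|^2$, and its general point is stable.
\end{proposition}

\begin{proof}
For $E\in\fM_J(v)$ we have $\Ext^i(E,E)=0$ unless $i\in\{0,1,2\}$, by phases. By obstruction theory every component through $E$ has dimension at least $\ext^1-\ext^2-\hom=|v|^2$. An object which is not stable has a filtration as above with $m\ge2$. Such objects form a locus of smaller dimension by \eqref{euler} and \eqref{strata}. Hence the stable objects are dense, and they form an open substack of the irreducible stack $\fM(v)$.
\end{proof}

\subsection{The residue field}

\begin{lemma}\label{detect}
Let $E\ne0$, and let $N$ be semistable of phase $n$.
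\begin{enumerate}
\item If $\theta^+(E)-3\le n<\theta^+(E)-1$, then $\Hom(N,E)\ne0$.
\item If $\theta^-(E)+1<n\le\theta^-(E)+3$, then $\Hom(E,N)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the first HN factor of $E$. Under the hypothesis of (1) we have $\chi(N,A)>0$ by \eqref{euler}, while $\Ext^i(N,A)=0$ for even $i\ne0$, by phases. So $\Hom(N,A)\ne0$. This group injects into $\Hom(N,E)$, because the phases of $(E/A)[-1]$ are less than $n$. Part (2) is proved in the same way with the last HN factor.
\end{proof}

\begin{proposition}\label{residue}
The object $K_j$ is stable of phase $j+2$ and class $3\zeta^{j+2}$. Every $E\ne0$ satisfies
\[
b_{\lfloor\theta^-(E)\rfloor}(E)\ne0,\qquad b_{\lceil\theta^+(E)\rceil+1}(E)\ne0,
\]
and has class $P_E(\zeta)/(3+3\zeta)$. In particular, if all exponents of $P_E$ lie in $[p,q]$, then all phases of $E$ lie in $[p,q-1]$.
\end{proposition}

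\begin{proof}
Let $U$ be an Ulrich module of rank $r$. By \eqref{bettiHom}, $\Hom(\rho^nU,K)\ne0$ only for $n\in\{-1,0\}$, and $\Hom(K,\rho^nU)\ne0$ only for $n\in\{4,5\}$. Each interval in Lemma \ref{detect} contains two integers, so $\theta^+(K)\le2\le\theta^-(K)$. Thus $K$ is semistable of phase $2$, and $\chi(U,K)=3r$ shows that its class is $3\zeta^2$.

If $K$ were not stable, it would have a subobject or a quotient of phase $2$ and class $\zeta^2$. This would be an object $L=\rho^2I_\ell(1)$, with $P_L=t(1+t)^3$. But $\hom(L,K)=b_0(L)=0$ and $\hom(K,L)=b_5(L)=0$.

The two non-vanishing statements now follow from Lemma \ref{detect} with $N=K_j$ and from \eqref{bettiHom}. Finally, $P_E(\zeta)=\sum_{j=0}^2\chi(E,K_j)\zeta^j$ is a $\ZZ[\zeta]$-linear function of the class of $E$, and its value at $U$ is $r(3+3\zeta)$.
\end{proof}

\begin{theorem}\label{genericBetti}
A general object $E\in\fM(v)$ has $P_E=P_v$.
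\end{theorem}

\begin{proof}
Applying a power of $\rho$, we may assume $v=(0;a,b)$. For $(a,b)=(1,0)$ use Theorem \ref{input}(1) and Example \ref{basic}(2). Every other pair $(a,b)$ is a sum of pairs from the list
\[
(2,0),\ (3,0),\ (0,2),\ (0,3),\ (1,1),\ (2,1),\ (1,2).
\]
So a direct sum $E_0$ of objects from Example \ref{basic} and of objects $\rho U$, with $U$ Ulrich, has polynomial $P_v=3(1+t)(a+bt)$. By Proposition \ref{residue}, $E_0$ lies in $\fM_{[0,1]}(v)$. By Proposition \ref{narrow} and semicontinuity, a general $E\in\fM(v)$ has $b_j(E)=0$ for $j\notin\{0,1,2\}$. For the remaining $j$ we get $b_j(E)=\chi(E,K_j)=b_j(E_0)$.
\end{proof}

Table \ref{bundles} lists the resulting ACM bundles. Replacing $j$ by $j+2$ twists them by $\sO(1)$.

\begin{table}[ht]
\caption{General bundles of a block; $(a,b)\ne(1,0)$ in the first two rows.}\label{bundles}
\begin{tabular}{ccc}\toprule
block & resolution on $\PP^4$ & rank\\\midrule
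$(0;a,b)$ & $\sO(-1)^{3a+3b}\to\sO^{3a}\oplus\sO(1)^{3b}$ & $a+2b$\\
$(1;a,b)$ & $\sO(-1)^{3a}\oplus\sO^{3b}\to\sO(1)^{3a+3b}$ & $2a+b$\\
$(0;1,0)$ & $\sO(-2)\oplus\sO(-1)^3\to\sO^3\oplus\sO(1)$ & $2$\\
$(1;1,0)$ & $\sO(-1)^3\oplus\sO\to\sO\oplus\sO(1)^3$ & $2$\\\bottomrule
\end{tabular}
\end{table}

\section{Maps between general objects}\label{general}

The next statement is the analogue of Hirschowitz's theorem on pairs of general bundles on a curve \cite{Hir}. Generic vanishing of this kind also plays a role in \cite{LLPZ}, from which we borrow the induction over adjacent lattice vectors, and for cubic fivefolds in \cite[\S7.3]{Liu}.

\begin{theorem}\label{pairs}
Let $(A,B)\in\fM(v)\times\fM(w)$ be general. Then $\Ext^i(A,B)=0$ unless $1<\theta(w)-\theta(v)+3i<4$. In particular, at most one of these groups is nonzero.
\end{theorem}

On a curve one counts the parameters of a map by factoring it through its image. The following lemma provides a substitute for the image.

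\begin{lemma}\label{image}
Let $\alpha\colon A\to B$ be a morphism with cone $C$, where $A$ is semistable of phase $\theta$ and $B$ has phases in $[\theta,\theta+1]$. Let $C'\to C\to C''$ be a step of the HN filtration such that the phases of $C'$ are at least $\theta+2$ and those of $C''$ are at most $\theta+2$.
\begin{enumerate}
\item The morphism $\alpha$ factors as $A\to T\to B$, with cones $C'$ and $C''$, and $T$ has phases in $[\theta,\theta+1]$.
\item Suppose that the phases of $C'$ are greater than $\theta+2$. Then the stack of morphisms to the fixed object $T$ has dimension at most $\chi(A,C')$ at $A\to T$. Moreover, the only automorphism of $T$ fixing $A\to T$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the fiber of $B\to C''$. The octahedral axiom gives a triangle $A\to T\to C'$, so $\theta^-(T)\ge\theta$. The triangle $C''[-1]\to T\to B$ gives $\theta^+(T)\le\theta+1$.

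Deformations of $A\to T$ with fixed target are governed by $\RHom(A,C')$. The tangent space is $\Hom(A,C')$, and the infinitesimal automorphisms are $\Ext^{-1}(A,C')$. All other Ext groups vanish by phases; in particular $\Ext^1(A,C')=\Hom(C',\rho^2A)^*=0$. This gives the bound. The last assertion follows from $\Hom(C',T)=0$.
\end{proof}

The essential case of Theorem \ref{pairs} is the following one, where $\chi(A,B)=0$.

\begin{proposition}\label{key}
Let $v$ be a block with primitive class. For general $(A,A')\in\fM(v)\times\fM(v)$ and $B=\rho A'$, we have $\Hom(A,B)=0$.
\end{proposition}

\begin{proof}
Put $\theta=\theta(v)$, and let $\alpha\colon A\to B$ be nonzero. Its cone $C$ has phases in $[\theta+1,\theta+3]$ and class $(\zeta-1)v=\zeta^2v$. We show that for a general pair $C$ can be neither unstable nor semistable.

\smallskip\noindent\emph{Step 1: unstable cones.}
Suppose that $C$ is not semistable. Apply Lemma \ref{image}, with $C'\ne0$ made of the HN factors of phase greater than $\theta+2$. The class of $T\ne0$ is $(a+b\zeta)v$ with real numbers $a,b\ge0$. The class of $C'$ is
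\[
(a-1+b\zeta)v=\bigl(b\zeta^2+(1-a-b)\zeta^3\bigr)v,
\]
and therefore
\begin{equation}\label{triangle}
0<a+b<1.
\end{equation}

No HN factor of $C$ has phase exactly $\theta+2$. Indeed, since $v$ is primitive, its class would be $c\zeta^2v$ for an integer $c\ge1$. Including this factor in $C'$, Lemma \ref{image}(1) would give an object of class $(a-c+(b+c)\zeta)v$ with phases in $[\theta,\theta+1]$. This forces $a\ge c$, against \eqref{triangle}. So $\theta^+(C'')<\theta+2$.

We now count the diagrams $A\to T\to B$. By Proposition \ref{narrow}, $T$ varies in a stack of dimension $(a^2+ab+b^2)|v|^2$. For fixed $T$, the maps $A\to T$ contribute at most
\[
\chi(A,C')=(1-a)|v|^2.
\]
For the maps $T\to B$ with fixed source, the tangent space is $\Ext^1(C'',B)$ and the infinitesimal automorphisms are $\Hom(C'',B)$. The other Ext groups vanish by phases; for $\Ext^2(C'',B)=\Hom(B,\rho^{-1}C'')^*$ we use $\theta^+(C'')<\theta+2$. These maps thus contribute at most
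\[
-\chi(C'',B)=(1-b)|v|^2.
\]
By \eqref{triangle}, the stack of diagrams has dimension at most
\[
\bigl(2-(a+b)+a^2+ab+b^2\bigr)|v|^2<2|v|^2.
\]
It maps representably to $\fM(v)\times\fM(v)$ by Lemma \ref{image}(2), and only finitely many classes of $T$ occur. Hence a general pair admits no nonzero map with unstable cone.

\smallskip\noindent\emph{Step 2: semistable cones.}
Let $(A,A')$ be general and suppose that $\alpha\ne0$ exists. By Step 1, $C$ is semistable of phase $\theta+2$, and it is stable because its class is primitive. The complex $\RHom(A,B)$ has cohomology only in degrees $0$ and $1$, so $\ext^1(A,B)=\hom(A,B)>0$. These dimensions are constant near our point of the smooth stack $\fM(v)\times\fM(v)$. Consequently $\alpha$ extends to every first order deformation of $A$ or of $B$. This means that composition with $\alpha$ gives the zero maps
\[
\Ext^1(A,A)\to\Ext^1(A,B),\qquad \Ext^1(B,B)\to\Ext^1(A,B).
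\]
So $\Ext^1(A,B)$ injects into both of
\[
\Ext^1(A,C)=\Hom(C,\rho^2A)^*,\qquad \Ext^2(C,B)=\Hom(\rho^2A',C)^*.
\]
The objects $\rho^2A$, $C$ and $\rho^2A'$ are stable of the same phase, so they are isomorphic. Then $A\cong A'$. This fails for a general pair, since the stable objects have $|v|^2+1>0$ moduli.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
By \eqref{serre} it is enough to prove the following statement for all blocks with $\theta(v)\ge\theta(w)$:
\begin{equation}\label{claim}
\Hom(A,\rho B)=0\quad\text{for general }(A,B)\in\fM(v)\times\fM(w).
\end{equation}
We use induction on $|v|^2+|w|^2$. Suppose that $v=v'+v''$, where the three phases lie in an interval of length $1$ and are all at least $\theta(w)$. Then $v'$ and $v''$ are shorter than $v$, so \eqref{claim} holds for $(v',w)$ and $(v'',w)$. A direct sum of objects of $\fM(v')$ and $\fM(v'')$ is a specialization of objects of $\fM(v)$ by Proposition \ref{narrow}. Hence \eqref{claim} holds for $(v,w)$. In the same way we may split $w$ into blocks of phase at most $\theta(v)$.

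We may therefore assume that $v$ and $w$ are primitive. If their phases agree, then $v=w$ and Proposition \ref{key} applies. Let $\theta(v)>\theta(w)$. If both classes are units, the phases are integers. Then $A$ and $\rho B$ are non-isomorphic stable objects with $\theta(A)\ge\theta(\rho B)$, and \eqref{claim} holds.

Otherwise the longer of the two classes is not a unit. Say it is $v=\zeta^j(a+b\zeta)$, with $a,b\ge1$ coprime; the other case is symmetric. The Farey parents of $(a,b)$ give a decomposition $v=v'+v''$ with
\[
j\le\theta(v')<\theta(v)<\theta(v'')\le j+1,
\]
such that $v',v$ is a basis of $\ZZ[\zeta]$. If $\theta(v')<\theta(w)$, then $w$ would be a combination of $v'$ and $v$ with positive integer coefficients, and so $|w|>|v|$. Hence $\theta(v')\ge\theta(w)$, and the induction applies.
\end{proof}

\section{The irreducible components}\label{components}

\subsection{The decomposition theorem}

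\begin{definition}
Let $\tau=(v_1,\dots,v_m)$ be a type. An object is \emph{generic of type $\tau$} if it is isomorphic to $A_1\oplus\dots\oplus A_m$, where $A_i\in\fM(v_i)$ is stable, $P_{A_i}=P_{v_i}$, and $\Ext^1(A_i,A_j)=0$ for $i\ne j$. We denote by $U_\tau\subset\MF_P$ the set of points representing such objects.
\end{definition}

\begin{theorem}\label{main}
The set $U_\tau$ is non-empty if and only if $P-P_\tau\in(1+t^3)\NN[t^{\pm1}]$. In this case it is an irreducible open subset of the smooth locus of $\MF_P$, and it has $\sum(|v_i|^2+1)$ moduli. The sets $U_\tau$ are pairwise disjoint, and their union is dense. Thus the closures of the non-empty $U_\tau$ are exactly the irreducible components of $\MF_P$.
\end{theorem}

\begin{proof}
For $i\ne j$ the number $\theta(v_j)-\theta(v_i)+3$ is at most $1$ or at least $5$. By Proposition \ref{narrow} and Theorems \ref{genericBetti} and \ref{pairs}, the conditions in the definition therefore hold on a dense open substack of $\prod\fM(v_i)$. Generic objects of type $\tau$ have polynomial $P_\tau$, which proves the first assertion. The $A_i$ are the HN factors of their sum, so different types give disjoint sets.

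\smallskip\noindent\emph{Openness and smoothness.}
At a point representing $E$, the tangent space to $\MF_P$ is the space of $1$-cocycles in the endomorphism complex of the matrix factorization. The tangent space to the orbit is the space of coboundaries. Their quotient is $\Ext^1(E,E)$, and obstructions lie in $\Ext^2(E,E)$.

Let $V\subset\prod\MF_{P_{v_i}}$ be the open set of tuples $(A_i)$ as in the definition. It is smooth by \eqref{ext2}, and irreducible by the observation following Lemma \ref{families}. Take the direct sum, add the required trivial summands and let $\Gamma$ act. This gives a morphism
\[
\Gamma\times V\longrightarrow\MF_P
\]
with image $U_\tau$. For $E=\bigoplus A_i$ we have $\Ext^1(E,E)=\bigoplus\Ext^1(A_i,A_i)$, so the morphism is surjective on tangent spaces. Since its source is smooth, it is a smooth morphism, and $\MF_P$ is smooth along its image. Thus $U_\tau$ is open and irreducible. Its orbits have codimension $\sum\ext^1(A_i,A_i)=\sum(|v_i|^2+1)$.

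\smallskip\noindent\emph{Density.}
Let $x\in\MF_P$ represent an object $E$ with HN factors $A_1,\dots,A_m$ and blocks $v_1,\dots,v_m$. We prove by induction on $m$ that $x$ lies in the closure of $\bigcup U_\tau$.

Suppose that $\theta(v_i)-\theta(v_{i+1})<2$ for some $i$, and let $Y$ be the subquotient of $E$ with factors $A_i$ and $A_{i+1}$. By Proposition \ref{narrow}, $Y$ deforms over an irreducible curve to stable objects, whose phase lies between $\theta(v_{i+1})$ and $\theta(v_i)$. Keep the other factors constant. By Lemma \ref{families} we obtain a curve in $\MF_P$ through $x$ whose general point has $m-1$ HN factors, and the induction hypothesis applies.

If there is no such $i$, then $\tau=(v_1,\dots,v_m)$ is a type. Deform the tuple $(A_i)$ over an irreducible curve into the dense open substack of $\prod\fM(v_i)$ found above. Lemma \ref{families} gives a curve through $x$ whose general point is an iterated extension of the deformed factors. These extensions split, so the general point lies in $U_\tau$.
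\end{proof}

\begin{example}\label{examples}
(1) Let $P=t^{-1}+3+4t+4t^2+3t^3+t^4$, a shape of $8\times8$ matrices. It equals $P_\tau$ for $\tau=((2;1,0),(0;1,0))$. It also equals $(1+t)^3+t^{-1}(1+t)^2(1+t^3)$, so the type $((1;1,0))$ occurs as well. These give components with $4$ and $2$ moduli.

(2) Let $P=n(1+t+\dots+t^5)$. Every type $((3;a,b),(0;a,b))$ with $2\le a+b\le n/3$ occurs. So the number of components of $\MF_P$ is unbounded.

(3) Let $P=P_{r,k}$ with $r\ge2$ and $k<3r$. A block that occurs has all exponents of $P_v$ in $[-1,2]$, hence $-1\le\mu(v)\le1$. A type with two blocks would have $P_\tau=3a(t^{-1}+1)+3c(t+t^2)$, and comparison with $P$ would give $3r=3a\le k$. So the only type is $((0;r,0))$. Thus $\MF_P$ is irreducible, and its general member is an Ulrich factorization plus $k$ trivial summands.
\end{example}

\subsection{ACM curves}

In $\PP^3$ the ACM curves with a given Hilbert function form an irreducible family \cite{Ell}. On $X$ the type is the only further invariant needed.

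\begin{corollary}\label{curves}
Let $H$ be an irreducible component of the Hilbert scheme of ACM curves on $X$. There is a type $\tau$ such that the ideal $I\subset R$ of a general curve in $H$ is generic of type $\tau$. The component $H$ is determined by $\tau$ and the Hilbert function of this curve.
\end{corollary}

\begin{proof}
The ideal of an ACM curve has depth $3$. Its maximal Cohen--Macaulay approximation is therefore a sequence
\[
0\to L\to\coker\varphi\to I\to0
\]
with $L$ a free $R$-module and $(\varphi,\psi)\in\MF_P$ for some $P$. For fixed $P$ and $L$, the spaces of homogeneous maps $L\to\coker\varphi$ form a vector bundle over $\MF_P$. Let $Y_{P,L}$ be the open subset of its total space where the associated map of bundles on $X$ drops rank only in codimension at least $2$. By the Hilbert--Burch theorem and $\operatorname{Pic}X=\ZZ$, the cokernels are the ideals of a flat family of ACM curves over $Y_{P,L}$.

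These countably many families contain all ACM curves. So $H$ is dominated by a component of some $Y_{P,L}$. By Theorem \ref{main}, the general point of that component lies over some $U_\tau$.

Let $H_1$ and $H_2$ have the same type and Hilbert function. Their general ideals are cokernels of maps $L_i\to M_i\oplus N_i$, where $L_i$ and $N_i$ are free and $M_i$ is given by a minimal matrix factorization, generic of type $\tau$. Comparing Hilbert functions gives $L_1\oplus N_2\cong L_2\oplus N_1$. Add the identity of $N_2$ to the first map and the identity of $N_1$ to the second. Both maps then lie in the part of a single $Y_{P,L}$ over $U_\tau$. This part is irreducible, so $H_1=H_2$.
\end{proof}

\section{Minimal matrix factorizations}\label{minimalSection}

By Example \ref{examples}(3), for $r\ge2$ and $0<k<3r$ the minimal matrix factorizations with polynomial $P_{r,k}$ form a proper closed subset of an irreducible scheme. By \eqref{bettiHom} it is the Brill--Noether locus $\hom(E,K_{-1})=k$. We treat it as a Quot scheme of $K_{-1}^{\oplus k}$, following the strategy of Popa and Roth for Quot schemes of large degree on a curve \cite{PR}.

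\begin{theorem}\label{minimal}
Let $k\ge1$ and $r>10k^2+3k+3$. The minimal matrix factorizations with polynomial $P_{r,k}$ form a non-empty irreducible variety with $r^2-k^2+1$ moduli, and its general member is stable.
\end{theorem}

\begin{proof}
Let $\fW$ be the stack of objects with $P_E=P_{r,k}$. It contains the sum of $I_\ell(1)^{\oplus k}$ and an Ulrich module of rank $r-k$. By the observation following Lemma \ref{families}, it suffices to prove that $\fW$ is irreducible of dimension $r^2-k^2$, with stable general point.

Consider the objects of class $r$ with $b_j=0$ for $j\notin[-1,2]$. They have phases in $[-1,1]$ by Proposition \ref{residue}. They form an open substack of the stack of objects, and its components have dimension at least $r^2$, as in Proposition \ref{narrow}. On this substack $b_0=b_1=3r$ and $b_{-1}=b_2$. Near a point of $\fW$ the complex $\RHom(E,K_{-1})$ is given by a $k\times k$ matrix, whose zero locus is $\fW$. Hence
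\begin{equation}\label{lower}
\text{every component of $\fW$ has dimension at least }r^2-k^2.
\end{equation}

\smallskip\noindent\emph{Step 1: the general point of each component is stable.}
Let $E\in\fW$ be unstable, and let $E^+$ be the part of its HN filtration with positive phases. Its class is $a+p\zeta$ with $a\ge0$ and $p\ge1$. The quotient $E/E^+$ has class $(r-a-p)+p\zeta^{-1}$ and phases in $[-1,0]$, so $a\le r-p$. From $\chi(E^+,K_{-1})=-3p$ we get $\ext^1(E^+,K_{-1})\ge3p$. Since $\Ext^2(E/E^+,K_{-1})=0$ by \eqref{ext2}, it follows that
\begin{equation}\label{threep}
3p\le\ext^1(E,K_{-1})=k.
\end{equation}
No term of the sum in \eqref{strata} is positive, and
\[
\chi(E^+,E/E^+)=p^2-(a+p)(r-a)\le-p(r-p)\le-(r-1).
\]
So the unstable points of $\fW$ form a locus of dimension at most $r^2-r+1$. By \eqref{strata} the same bound holds for the strictly semistable points. Now apply \eqref{lower}.

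\smallskip
Put $N=K_{-1}^{\oplus k}$, an object of phase $1$ and class $3k\zeta$. For $E\in\fW$, a basis of $\Hom(E,K_{-1})$ defines a morphism $e\colon E\to N$.

\smallskip\noindent\emph{Step 2: at the general point of each component, the map $\Hom(N,K_1)\to\Hom(E,K_1)$ is injective.}
Let $E$ be semistable, and let $\omega\colon N\to K_1$ be nonzero with $\omega e=0$. The fiber $N'$ of $\omega$ is an extension of $N$ by $K_{-2}$. It has class $3+3k\zeta$ and phases in $[0,1]$. Lift $e$ to $E\to N'$, and factor this lift as $E\to T\to N'$ as in Lemma \ref{image}(2). Write $a+b\zeta$ for the class of $T$, with integers $a,b\ge0$. The cone of $T\to N'$ has phases in $[0,2]$, which gives
\[
b\le3k,\qquad a+b\le3k+3.
\]

We claim that $a\ge1$. Otherwise $T$ is semistable of phase $1$. As $K_{-1}$ is stable, the image of $T\to N$ is a direct summand of $N$. The map $e$ factors through it, so it is all of $N$. Then $b\le3k$ forces $T\cong N$. Thus $N'\to N$ splits and $\omega=0$, a contradiction.

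By Proposition \ref{narrow} and Lemma \ref{image}(2), the objects $E$ in question form a locus of dimension at most
\[
(a^2+ab+b^2)+(r^2-ra)=r^2-a(r-a-b)+b^2\le r^2-(r-3k-3)+9k^2.
\]
This is less than $r^2-k^2$, and \eqref{lower} finishes Step 2.

\smallskip\noindent\emph{Step 3: a parametrization.}
Let $E\in\fW$ be semistable with the property of Step 2, and complete $e$ to a triangle $A\to E\to N$. The algebra $\bigoplus_j\Hom(K,K_j)$ is the exterior algebra on five generators of degree one \cite{Dyc}. Every nonzero map $N\to K_0$ thus has a nonzero composite with some map $K_0\to K_1$. Hence $\Hom(N,K_j)\to\Hom(E,K_j)$ is injective for all $j\le1$, and the long exact sequence gives $b_j(A)=0$ for $j\le-2$. By Proposition \ref{residue}, $\theta^-(A)\ge-1$. The triangle gives $\theta^+(A)\le0$. So $A$ lies in the open substack
\[
\mathfrak A=\{A\in\fM_{[-1,0]}(r-3k\zeta)\mid\Hom(A,K_{-2})=0\},
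\]
which is irreducible of dimension $r^2-3kr+9k^2$ by Proposition \ref{narrow}.

For $A\in\mathfrak A$ we have $\Ext^2(N,A)=\Hom(A,K_{-2}^{\oplus k})^*=0$, and the other groups $\Ext^i(N,A)$ with $i\ne1$ vanish by phases. The spaces $\Ext^1(N,A)$ therefore form a vector bundle of rank $3kr-9k^2$ over $\mathfrak A$. Its total space is irreducible of dimension $r^2$. Every extension $E$ that it parametrizes has $b_{-1}(E)\ge k$, because $\Hom(A[1],K_{-1})=0$. So the extensions lying in $\fW$ form an open substack. By Steps 1 and 2, the image of this open substack is dense in $\fW$. Its fibers over $\fW$ are the sets of bases of $\Hom(E,K_{-1})$, of dimension $k^2$. Hence $\fW$ is irreducible of dimension $r^2-k^2$.
\end{proof}

\begin{remark}
The statements \eqref{lower} and \eqref{threep} do not use the bound on $r$. In particular, every minimal matrix factorization with polynomial $P_{5,2}$ is semistable. The space in \cite[Question 5]{ST} thus corresponds to a determinantal locus of codimension at most $4$ in the smooth irreducible stack $\fM(0;5,0)$. Step 3 cannot apply to it, since $\Hom(N,K_1)$ has dimension $20$ while $\Hom(E,K_1)$ has dimension $15$.
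\end{remark}

\end{document}
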